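\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=3.2cm,bottom=3.5cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Sharp noise regularity for two scale Navier--Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

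\begin{abstract}
We study two coupled Navier--Stokes equations on the three dimensional torus, one slow and one fast, the latter being damped and forced by additive noise. For noise in $H^\sigma$, $\sigma>7/2$, Debussche and Hofmanov\'a showed that the slow component converges to a Navier--Stokes system with transport noise and an It\^o--Stokes drift. We prove convergence for all $\sigma\ge3/4$, under weaker assumptions on the damping. This exponent is optimal: for a symmetric damping arbitrarily close to $-\Id$ and a noise lying in every $H^\sigma$, $\sigma<3/4$, the slow component loses all its energy instantaneously along a sequence of scales. For pure friction, the same happens with a noise lying in every $H^\sigma$, $\sigma<1/2$.

\medskip
\textbf{Keywords:} Navier--Stokes equations, transport noise, It\^o--Stokes drift, total dissipation
\end{abstract}

\tableofcontents

\section{Introduction}

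Transport noise is a common model for the action of unresolved scales on a fluid. One way to justify it, in the spirit of stochastic model reduction \cite{MTV01}, is to give the small scales their own equation and let their correlation time tend to zero. This leads to the system
\begin{align}
\partial_tu^\eps&=Au^\eps+b(u^\eps+v^\eps,u^\eps),\label{eq:u}\\
dv^\eps&=Av^\eps dt+b(u^\eps+v^\eps,v^\eps)dt+\eps^{-1}Cv^\eps dt+\eps^{-1}\Sigma\,dW\label{eq:v}
\end{align}
on $[0,T]\times\T^3$. Here $A$ is the Stokes operator, $b$ is the Navier--Stokes nonlinearity, $C$ is a damping operator such as $-\Id$, and $\Sigma W$ is a Wiener process with covariance $Q=\Sigma\Sigma^*$. Let $G=(-C)^{-1}$ and let $\mu$ be the invariant measure of $dx=Cx\,dt+\Sigma\,dW$. In It\^o form, the effective equation as $\eps\to0$ is
\begin{equation}\label{eq:lim}
du=[Au+b(u,u)+\cL u]\,dt+b(G\Sigma\,dW,u),
\end{equation}
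where
\begin{equation}\label{eq:L}
\cL u=b(\bar r,u)+\int b(Gx,b(x,u))\,d\mu(x),\qquad \bar r=\int Gb(x,x)\,d\mu(x).
\end{equation}
The field $\bar r$ is called the It\^o--Stokes velocity.

Limits of this kind were obtained in two dimensions by Flandoli and Pappalettera \cite{FP21,FP22}. Debussche and Pappalettera \cite{DP22} treated dimension three and identified $\bar r$. They assume that $C$ is self-adjoint, commutes with $Q$ and is coercive in $H^\gamma$ for some $\gamma>1/4$, and that $\mu$ lives on $H^s$ for some $s>5/2$. The work closest to ours is that of Debussche and Hofmanov\'a \cite{DH26}. By means of rough paths they remove the symmetry, commutation and smoothing assumptions. In exchange, both $Q^{1/2}$ and $(-C)^\vartheta Q^{1/2}$, for some $\vartheta>0$, have to be Hilbert--Schmidt with values in $H^\sigma$, $\sigma>7/2$. The recent extensions to fractional noise \cite{LS26,LT26} and to a prescribed Markov velocity in a bounded domain \cite{DHM26} require at least as many derivatives.

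The system \eqref{eq:u}, \eqref{eq:v} itself makes sense as soon as $Q$ is trace class. It is therefore natural to ask whether this is enough for the limit, and if not, how much regularity is needed. We answer both questions.

\subsection{Summary of the results and of the method}

Our first result is stated precisely in Theorem~\ref{t:conv}.

\begin{theorem}\label{t:intro1}
Let $C$ satisfy \eqref{eq:C} below, which holds under the assumptions of \cite{DH26}, and let $Q^{1/2}$ be Hilbert--Schmidt with values in $H^{3/4}$. Let $u_0^\eps$ and $\eps^{1/2}v_0^\eps$ be bounded in $L^2$. Then energy solutions of \eqref{eq:u}, \eqref{eq:v} exist. Every sequence of such solutions with $\eps\to0$ has a subsequence whose slow components converge in law to a weak solution of \eqref{eq:lim}.
\end{theorem}

For $C=-\Id$, and more generally for $C$ of order at most two, this covers all Leray--Hopf solutions. Equation \eqref{eq:lim} is the It\^o form of the limit in \cite{DH26}: the integral in \eqref{eq:L} corresponds to the term $(t-s)\int x\otimes Gx\,d\mu$ in the rough path found there. We work with It\^o solutions, because the rough driver bounds of \cite{DH26} are not available for our noise.

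The second result, stated precisely in Theorem~\ref{t:sharp}, shows that $3/4$ cannot be lowered.

\begin{theorem}\label{t:intro2}
There are a symmetric $C$, arbitrarily close to $-\Id$, and a covariance $Q$ commuting with $C$, such that $Q^{1/2}$ is Hilbert--Schmidt with values in $H^\sigma$ for every $\sigma<3/4$ and the following holds. Along a sequence $\eps_j\to0$, all Leray--Hopf solutions with data as above satisfy
\[
\E\|u_t^{\eps_j}\|_{L^2}^2\to0\qquad\text{for every }t\in(0,T].
\]
For $C=-\Id$ the same is true with $1/2$ in place of $3/4$.
\end{theorem}

Thus the range $\sigma\ge3/4$ is exact for the class of dampings considered in \cite{DH26}, and trace class noise is insufficient even for pure friction. For the particular operator $C=-\Id$ and $1/2\le\sigma<3/4$, we only show that $\bar r$ may fail to belong to $H^{-1}$, which is the property that gives \eqref{eq:lim} its meaning. Whether some renormalized limit exists in that case is left open.

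We now describe the proofs. As in \cite{DP22,DH26}, we compare $V=\eps^{1/2}v^\eps$ with an Ornstein--Uhlenbeck process $w$. However, we drive $w$ only by the frequencies of the noise below
\begin{equation}\label{eq:N}
N=\eps^{-2/7},\qquad\text{so that}\qquad\eps^{1/2}=N^{-7/4}.
\end{equation}
A field of unit size in $H^{3/4}$ with frequencies below $N$ has Lipschitz norm at most of order $N^{7/4}$. So $N$ is the largest frequency at which the damping still dominates the stretching by $w$. A relative energy argument of weak--strong type then gives $\|V-w\|_{L^2}=o(N^{-3/4})$.

We do not bound $V$ in $L^4$, although the quadratic terms seem to require it. Instead we cut off the corrector of the perturbed test function method \cite{PSV77,DP22} at the same frequency $N$. Above $N$, the singular transport term is of size $\eps^{-1/2}N^{-1}\|V-w\|_{L^2}$, because $u^\eps$ is bounded in $L^2_tH^1$. Below $N$, the quadratic error is of size $N^{3/2}\|V-w\|_{L^2}^2$. Both are $o(1)$, with no power to spare. Regularized correctors have been used before for other purposes; see \cite{DP22} and the discussion in \cite{DHM26}.

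The counterexamples rest on a classical mechanism: a shear flow which is large in $H^{-1}$ creates a large effective diffusivity, see \cite{AM91}, and \cite{RR25} for very rough shears. The task is to make the It\^o--Stokes velocity into such a flow while keeping the noise from interfering. In the first example we use the Mikado flows of \cite{DS17}. In the second, thin vortices transmit momentum between jets without mixing them. Total dissipation in a related model was obtained in \cite{HPZZ23}, with a forcing that becomes singular in time. Here the covariance is fixed.

\section{Preliminaries}

\subsection{Spaces and basic inequalities}

Let $\T=\R/2\pi\mathbb Z$. We denote by $H$ the space of divergence free fields in $L^2(\T^3;\R^3)$ with zero mean, by $\|\cdot\|$ and $\la\cdot,\cdot\ra$ its norm and inner product, and by $\mathbb P$ the projection onto $H$. The associated Sobolev spaces $H^j$, $j\in\R$, carry the norms $\|x\|_j=\|(-\Delta)^{j/2}x\|$. The projection onto frequencies $|k|\le N$ is $\Pi_N$, and $L_2$ stands for Hilbert--Schmidt operators. We have $A=\nu\Delta$ with $\nu>0$, and $b(x,x')=-\mathbb P(x\cdot\nabla x')$. Recall that $\la b(x,x'),x''\ra=-\la b(x,x''),x'\ra$.

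Fix $\theta\in(5/2,3]$. Then $b$ is bounded from $H\times H$ to $H^{-\theta}$. The embedding $H^{3/4}\subset L^4$ gives
\begin{equation}\label{eq:b}
\|b(x,x')\|_{-1}\le\|x\|_{L^4}\|x'\|_{L^4}\lesssim\|x\|_{3/4}\|x'\|_{3/4}.
\end{equation}
Splitting the Fourier series at $N\ge1$ and using Cauchy--Schwarz, we get
\begin{equation}\label{eq:agmon}
\|\nabla x\|_{L^\infty}\lesssim N^{3/2}\|x\|_1+N^{5/2-\theta}\|x\|_\theta.
\end{equation}
If $x$ has frequencies $|k|\lesssim N$, then
\begin{equation}\label{eq:bern}
\|x\|_{L^\infty}\lesssim N^{3/4}\|x\|_{3/4}\lesssim N^{3/2}\|x\|.
\end{equation}

\subsection{Damping and noise}

We assume that $C$ generates a strongly continuous semigroup on $H$, which restricts to a strongly continuous semigroup on $H^\theta$, and that for some $\lambda>0$
\begin{equation}\label{eq:C}
\|e^{tC}\|_{\cL(H)}\le e^{-\lambda t},\qquad\|e^{tC}\|_{\cL(H^\theta)}\lesssim e^{-\lambda t},\qquad\|G\|_{\cL(H^{-\theta})}<\infty.
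\end{equation}
By interpolation and duality, the second bound holds on $H^j$ for $0\le j\le\theta$, and $G$, $G^*$ are bounded on $H^j$ for $|j|\le\theta$. The hypotheses of \cite[Section~2.1]{DH26} imply \eqref{eq:C} with $\theta=\theta_0$. Indeed, their coercivity assumption gives the first bound, interpolation with their bound on $H^\sigma$ gives the second, and the third is assumed there.

The process $W$ is a cylindrical Wiener process on $H$, viewed as a continuous process in $H^{-2}$. Until Section~\ref{s:sharp} we assume
\begin{equation}\label{eq:Q}
\Sigma\in L_2(H;H^{3/4}).
\end{equation}
Then $\mu=\mathcal N(0,\int_0^\infty e^{tC}Qe^{tC^*}dt)$ is a Gaussian measure on $H^{3/4}$; see \cite{DPZ14}.

\section{Formulation of the problem}

We write $u=u^\eps$ and $V=\eps^{1/2}v^\eps$. After applying $G$ to the fast equation, the system reads
\begin{align}
\partial_tu&=Au+b(u,u)+\eps^{-1/2}b(V,u),\label{eq:u2}\\
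\eps^{1/2}G\,dV&=\big[-\eps^{-1/2}V+\eps^{1/2}G(AV+b(u,V))+Gb(V,V)\big]dt+G\Sigma\,dW.\label{eq:V}
\end{align}
With $N$ as in \eqref{eq:N}, we set $S=\Pi_N\Sigma$, $S'=\Sigma-S$ and
\begin{equation}\label{eq:w}
w_t=\eps^{-1/2}\int_0^te^{(t-s)C/\eps}S\,dW_s,\qquad z=V-w.
\end{equation}
The process $w$ is continuous in $H^\theta$.

Energy inequalities are understood in the usual strong sense. Namely, let $x$ be adapted and weakly continuous in $H$, and let $M$ be a continuous local martingale. We write $d\|x\|^2\le f\,dt+dM$ if, almost surely, the integrated inequality holds on $[s,t]$ for $s=0$ and almost every $s$, and for all $t\ge s$. In this case $\|x\|^2$ coincides at almost all times with an adapted c\`adl\`ag process which dominates it, starts from $\|x_0\|^2$, and equals $\int f\,dt+M$ plus a nonincreasing process. It\^o's formula is always applied to this version.

\begin{definition}\label{d:sol}
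An energy solution of \eqref{eq:u}, \eqref{eq:v} consists of a stochastic basis satisfying the usual conditions, a cylindrical Wiener process $W$, and adapted processes $u,V\in C_{\rm weak}([0,T];H)\cap L^2(0,T;H^1)$ with deterministic initial values. They satisfy \eqref{eq:u2}, \eqref{eq:V} in $H^{-\theta}$, the inequality $d\|u\|^2\le-2\nu\|u\|_1^2dt$, and
\begin{equation}\label{eq:E}
\begin{aligned}
\eps\,d\|z\|^2\le{}&\big[-2\lambda\|z\|^2+2\la\eps Aw+b(\eps u+\eps^{1/2}V,w),z\ra+\|S'\|^2_{L_2(H)}\big]dt\\
&+2\eps^{1/2}\la z,S'dW\ra.
\end{aligned}
\end{equation}
If $C$ is bounded from $H^1$ to $H^{-1}$, a Leray--Hopf solution is defined in the same way, except that \eqref{eq:v} holds in $H^{-\theta}$ and \eqref{eq:E} is replaced by the classical inequality
\begin{equation}\label{eq:LH}
\eps\,d\|V\|^2\le\big[2\la CV,V\ra-2\eps\nu\|V\|_1^2+\|\Sigma\|^2_{L_2(H)}\big]dt+2\eps^{1/2}\la V,\Sigma\,dW\ra.
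\end{equation}
\end{definition}

\begin{lemma}\label{l:exist}
Energy solutions exist for all $\eps\in(0,1)$ and $u_0,V_0\in H$. Moreover, let $C$ be bounded from $H^1$ to $H^{-1}$ and $\Sigma\in L_2(H)$. Then Leray--Hopf solutions exist, and each of them satisfies \eqref{eq:V} and \eqref{eq:E}, for any choice of $S\in L_2(H;H^\theta)$ in \eqref{eq:w} and $S'=\Sigma-S$.
\end{lemma}

\begin{proof}
Existence follows from the Galerkin and compactness scheme of \cite{FG95}, once the approximating spaces are adapted to $C$. Let $u_n\in\Pi_nH$ solve the projection of \eqref{eq:u2}, with $V$ replaced by $V_n=w+z_n$. Let $z_n\in G^*\Pi_nH\subset D(C^*)\cap H^\theta$ solve
\[
\eps\,d\la z_n,\psi\ra=\big[\la z_n,C^*\psi\ra+\la\eps AV_n+b(\eps u_n+\eps^{1/2}V_n,V_n),\psi\ra\big]dt+\eps^{1/2}\la S'dW,\psi\ra
\]
for $\psi\in G^*\Pi_nH$. The initial values are the orthogonal projections of $u_0$ and $V_0$. Since $\la z_n,C^*z_n\ra\le-\lambda\|z_n\|^2$, It\^o's formula gives \eqref{eq:E} for $z_n$, with the additional dissipation $2\eps\nu\|z_n\|_1^2$. Also $u_n$ satisfies the energy equality. By Gronwall's lemma, $(u_n,z_n)$ is bounded in probability in $L^\infty(0,T;H)\cap L^2(0,T;H^1)$.

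The equations give equicontinuity in probability against each fixed test function, and these test functions are dense in $H$. Hence $(u_n,z_n)$ is tight in $C([0,T];H^{-1})\cap L^2(0,T;H)$. Strong convergence in $L^2(0,T;H)$ on a Skorokhod space lets us pass to the limit in the equations and in the right hand side of \eqref{eq:E}. Along a subsequence it also gives convergence of the norms at almost every time, and the energy inequalities follow by lower semicontinuity. Leray--Hopf solutions are obtained in the same way from the Fourier--Galerkin approximation of $(u,V)$.

Now take any Leray--Hopf solution. Applying $G$ to \eqref{eq:v} gives \eqref{eq:V}. Put $U=\eps u+\eps^{1/2}V$. It\^o's formula for $\la\Pi_LV,\Pi_Lw\ra$ and $\|\Pi_Lw\|^2$ yields, as $L\to\infty$,
\begin{align*}
\eps\,d\la V,w\ra={}&\big[\la CV+\eps AV+b(U,V),w\ra+\la V,Cw\ra+\la\Sigma,S\ra_{L_2(H)}\big]dt\\
&+\eps^{1/2}\big(\la w,\Sigma\,dW\ra+\la V,S\,dW\ra\big),\\
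\eps\,d\|w\|^2={}&\big[2\la Cw,w\ra+\|S\|^2_{L_2(H)}\big]dt+2\eps^{1/2}\la w,S\,dW\ra.
\end{align*}
We insert these and \eqref{eq:LH} into $\|z\|^2=\|V\|^2-2\la V,w\ra+\|w\|^2$. Then \eqref{eq:E} follows from $\la Cz,z\ra\le-\lambda\|z\|^2$, $\la AV,z\ra\le\la Aw,z\ra$ and $-\la b(U,V),w\ra=\la b(U,w),z\ra$.
\end{proof}

We turn to the limit equation. Given a smooth $\phi\in H$, let $\cB x=b(x,\phi)$. This operator and its adjoint are bounded on every $H^j$. Define
\begin{equation}\label{eq:F}
F(x)=b(x,\cB Gx)-\cB Gb(x,x),\qquad\bar F=\int F\,d\mu.
\end{equation}
By \eqref{eq:b}, $F$ is a bounded quadratic map from $H^{3/4}$ to $H^{-1}$. So $\bar F\in H^{-1}$, and likewise $\bar r\in H^{-1}$. By the antisymmetry of $b$, the weak form of \eqref{eq:L} is $\la\cL u,\phi\ra=\la\bar F,u\ra$, which makes sense for $u\in H^1$.

\begin{definition}
A weak solution of \eqref{eq:lim} consists of a stochastic basis, a cylindrical Wiener process $W$, and an adapted process $u\in C_{\rm weak}([0,T];H)\cap L^2(0,T;H^1)$ such that, for every smooth $\phi\in H$, almost surely for all $t$,
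\begin{equation}\label{eq:weak}
\la u_t-u_0,\phi\ra=\int_0^t\big[\la Au+b(u,u),\phi\ra+\la\bar F,u\ra\big]ds-\int_0^t\la u,\cB G\Sigma\,dW\ra.
\end{equation}
\end{definition}

\section{Precise statements of the main results}

Let $\mathcal X=C([0,T];H^{-1})\cap L^2(0,T;H)$.

\begin{theorem}\label{t:conv}
Assume \eqref{eq:C} and \eqref{eq:Q}. Let $\eps\to0$ along a sequence, and let $(u^\eps,V^\eps,W^\eps)$ be energy solutions with $\|u_0^\eps\|\le R$ and $\|V_0^\eps\|\le R$. Then the laws of $(u^\eps,W^\eps)$ are tight on $\mathcal X\times C([0,T];H^{-2})$. Every limit point is the law of a weak solution $(u,W)$ of \eqref{eq:lim}, and almost surely
\begin{equation}\label{eq:en}
\|u_t\|^2+2\nu\int_0^t\|u\|_1^2\,ds\le\limsup_{\eps\to0}\|u_0^\eps\|^2,\qquad t\in[0,T].
\end{equation}
The conclusion is unchanged if $\Sigma$ is replaced in \eqref{eq:v} and \eqref{eq:V} by $\Sigma+\Theta_\eps$ with $\|\Theta_\eps\|_{L_2(H)}\le\eps$. In that case we keep $S=\Pi_N\Sigma$ and put $S'=\Sigma+\Theta_\eps-S$.
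\end{theorem}

The last assertion is needed for the counterexamples. The proof occupies Sections~\ref{s:OU}--\ref{s:limit}, where implicit constants may depend on $R$, $T$, $\nu$, $C$, $\Sigma$, $\phi$, but not on $\eps$.

We call a pair $(C,\Sigma)$ \emph{totally dissipative} if there is a sequence $\eps_j\to0$ with the following property. For all Leray--Hopf solutions with $u_0^{\eps_j}$ and $V_0^{\eps_j}$ bounded in $H$, we have $\E\|u_t^{\eps_j}\|^2\to0$ for every $t\in(0,T]$.

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item For every $\kappa_0>0$ there is a totally dissipative pair $(C,\Sigma)$ such that $C$ is symmetric, commutes with $Q$, satisfies \eqref{eq:C} and $\|C+\Id\|_{\cL(H^j)}\le\kappa_0$ for $|j|\le4$, and $\Sigma\in L_2(H;H^\sigma)$ for all $\sigma<3/4$.
\item There is $\Sigma$, belonging to $L_2(H;H^\sigma)$ for all $\sigma<1/2$, such that $(-\Id,\Sigma)$ is totally dissipative.
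\end{enumerate}
\end{theorem}

In both cases, if $u_0^\eps=u_0\ne0$, then no subsequence of $u^{\eps_j}$ is tight in $C([0,T];H^{-1})$. So Theorem~\ref{t:conv} fails, whatever limit equation one proposes. The proof is given in Section~\ref{s:sharp}.

\section{The truncated Ornstein--Uhlenbeck process}\label{s:OU}

We measure $w$ in the Hilbert norm
\[
|x|_N^2=N^{-1/2}\|x\|_1^2+N^{3/2-2\theta}\|x\|_\theta^2.
\]
By interpolation and \eqref{eq:agmon},
\begin{equation}\label{eq:norm}
\|x\|_j\le N^{j-3/4}|x|_N\quad(1\le j\le\theta),\qquad\|\nabla x\|_{L^\infty}\lesssim N^{7/4}|x|_N.
\end{equation}
Also $|e^{tC}x|_N\lesssim e^{-\lambda t}|x|_N$, uniformly in $N$. For an orthonormal basis $(e_i)$ of $H$, set
\[
\delta^2=N^{3/2}\|S'\|_{L_2(H)}^2+\sum_i|Se_i|_N^2.
\]
Let $q_k$ be the squared Hilbert--Schmidt norm of the part of $\Sigma$ at frequency $k$. Then $\sum_k|k|^{3/2}q_k<\infty$ by \eqref{eq:Q}, and dominated convergence gives
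\[
\delta^2\lesssim N^{3/2}\eps^2+\sum_k\min\{1,|k|/N\}^{1/2}|k|^{3/2}q_k\to0\qquad\text{as }\eps\to0.
\]
This smallness, which comes with no rate, is what allows the endpoint $3/4$.

By It\^o's isometry and Gaussianity, for all $p<\infty$ and $c>0$, and uniformly in $t$,
\begin{equation}\label{eq:mom}
\E\|w_t\|_{3/4}^p\lesssim_p1,\qquad\E|w_t|_N^p\lesssim_p\delta^p,\qquad\E\exp(c|w_t|_N^2)\le2,
\end{equation}
the last bound being valid for $\eps$ small depending on $c$. The maximal inequality for stochastic convolutions \cite{DPZ14} bounds $\E\sup\|w\|^4$ by a constant on each time interval of length $\eps$. Hence
\begin{equation}\label{eq:sup}
\E\sup_{t\le T}\|w_t\|^4\lesssim\eps^{-1}.
\end{equation}

Let $F_N$ be defined as $F$ in \eqref{eq:F}, with $G$ replaced by $\Pi_NG$. The quadratic maps $F_N:H^{3/4}\to H^{-1}$ are uniformly bounded and converge pointwise to $F$. The following averaging lemma uses Khasminskii's time discretization \cite{K68}.

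\begin{lemma}\label{l:av}
Let $u=u^\eps$ be processes, absolutely continuous in $H^{-\theta}$, with $\sup_t\|u_t\|^2+\int_0^T\|u\|_1^2dt\lesssim1$ almost surely. Suppose that $\E\int_0^T\|\partial_t\Pi_Lu\|_1^2dt\lesssim_L\eps^{-1}$ for each fixed $L$. Then
\[
\E\sup_{t\le T}\Big|\int_0^t\la F_N(w)-\bar F,u\ra\,ds\Big|\to0.
\]
\end{lemma}

\begin{proof}
Enlarge the probability space by a random variable $\hat w_0$ with law $\mu$, independent of $W$. Let $\hat w$ be the stationary solution of $d\hat w=\eps^{-1}C\hat w\,dt+\eps^{-1/2}\Sigma\,dW$ starting from it. Then
\[
\big(\E\|w_t-\hat w_t\|_{3/4}^4\big)^{1/4}\lesssim e^{-\lambda t/\eps}+\|(\Id-\Pi_N)\Sigma\|_{L_2(H;H^{3/4})}.
\]
Since also $\int\|F_N-F\|_{-1}^2d\mu\to0$, we obtain $\E\int_0^T\|F_N(w)-F(\hat w)\|_{-1}^2dt\to0$. We may therefore replace $F_N(w)-\bar F$ by $Y=F(\hat w)-\bar F$. We may further replace $u$ by $\Pi_Lu$ with $L$ fixed. Indeed, the error is bounded by a constant times $(\int\|(\Id-\Pi_L)(F-\bar F)\|_{-1}^2d\mu)^{1/2}$, which is independent of $\eps$ and vanishes as $L\to\infty$.

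Divide $[0,T]$ into intervals of length $\tau=\eps^{3/4}$, the last one possibly shorter. On each of them, freeze $\Pi_Lu$ at the left endpoint. By Cauchy--Schwarz, the resulting error is at most
\[
\tau\|Y\|_{L^2(0,T;H^{-1})}\|\partial_t\Pi_Lu\|_{L^2(0,T;H^1)},
\]
whose expectation is $\lesssim_L\eps^{1/4}$. The incomplete interval containing $t$ contributes $\lesssim_L\tau^{1/2}\|Y\|_{L^2(0,T;H^{-1})}$. By stationarity, the complete intervals contribute in expectation
\[
\lesssim_L\E\Big\|\frac1\tau\int_0^\tau Y_s\,ds\Big\|_{-1}.
\]
The process $\hat w_{\eps t}$ is stationary and mixing, and its law does not depend on $\eps$. As $\tau/\eps\to\infty$, the last expression tends to zero by the mean ergodic theorem.
\end{proof}

\section{Uniform estimate of the fast component}\label{s:fast}

\begin{proposition}\label{p:z}
Let $\zeta=N^{3/4}\|z\|$. As $\eps\to0$,
\[
\E\int_0^T\zeta^4\,dt\to0,\qquad\eps\sup_{t\le T}\zeta_t^4\to0\quad\text{in probability}.
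\]
\end{proposition}

\begin{proof}
Step 1: relative energy. We abbreviate $|w|=|w|_N$. By \eqref{eq:N} and \eqref{eq:norm},
\begin{gather*}
N^{3/4}\eps\|Aw\|\lesssim N^{-3/2}|w|,\qquad N^{3/4}\eps\|b(u,w)\|\lesssim N^{-1}|w|,\\
N^{3/4}\eps^{1/2}\|b(w,w)\|\lesssim N^{-1}\|w\|_{3/4}\|w\|_{7/4}\le\|w\|_{3/4}|w|,\qquad\eps^{1/2}|\la b(z,w),z\ra|\lesssim|w|\,\|z\|^2.
\end{gather*}
Let $y$ be the c\`adl\`ag version of $\zeta^2$. Multiplying \eqref{eq:E} by $N^{3/2}$ gives
\[
\eps\,dy\le\big[(-2\lambda+c|w|)y+c(1+\|w\|_{3/4})|w|\,y^{1/2}+\delta^2\big]dt+\eps^{1/2}dM,
\]
where $dM=2N^{3/2}\la z,S'dW\ra$ and $d\la M\ra\le4\delta^2y\,dt$. The process $y$ is nonnegative and jumps only downwards. So It\^o's formula and Young's inequality yield
\begin{equation}\label{eq:y2}
\eps\,d(y^2)\le\big[(-3\lambda+c_0|w|^2)y^2+cf\big]dt+2\eps^{1/2}y\,dM,
\end{equation}
with $f=(1+\|w\|_{3/4})^4|w|^4+\delta^4$ and $c_0$ independent of $\eps$.

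Step 2: a weight. Although $|w|$ is small at each fixed time, it need not be small uniformly in time. We compensate for the term $c_0|w|^2y^2$ by means of the quadratic form
\[
q(x)=\int_0^\infty|e^{tC}x|_N^2\,dt\lesssim|x|_N^2.
\]
For $x$ in the domain of $C$ in $H^\theta$ we have $Dq(x)Cx=-|x|_N^2$. Apply It\^o's formula to $q(n(n-C)^{-1}w)$ and let $n\to\infty$. This gives
\[
\eps\,dq(w)=\Big[-|w|^2+\sum_iq(Se_i)\Big]dt+\eps^{1/2}dM',
\]
where $\sum_iq(Se_i)\lesssim\delta^2$ and $d\la M'\ra\lesssim\delta^2|w|^2dt$. Hence, for small $\eps$, the weight $\rho=\exp(2c_0q(w))\ge1$ satisfies
\begin{equation}\label{eq:rho}
\eps\,d\rho\le\rho\,(-c_0|w|^2+\lambda)\,dt+2c_0\eps^{1/2}\rho\,dM'.
\end{equation}
The covariation is controlled by
\[
\eps\,d\la y^2,\rho\ra\le c\rho\,\delta^2|w|\,y^{3/2}dt\le\rho\,(\lambda y^2+cf)\,dt.
\]

Step 3: conclusion. Combining this with \eqref{eq:y2} and \eqref{eq:rho}, and using $\rho_0=1$, we find
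\[
Z_t:=\eps\rho_ty_t^2+\lambda\int_0^t\rho y^2ds\le\eps y_0^2+c\int_0^t\rho f\,ds+\text{a local martingale}.
\]
Now $\eps y_0^2=N^{-1/2}\|V_0\|^4$, and $\E[\rho f]\lesssim\delta^4$ by \eqref{eq:mom}. By localization and Fatou's lemma,
\[
\E Z_\tau\lesssim N^{-1/2}+\delta^4
\]
for every stopping time $\tau\le T$. Taking $\tau=T$ proves the first claim. Taking for $\tau$ the first time at which $Z$ exceeds a given level proves the second.
\end{proof}

Together with \eqref{eq:mom} and \eqref{eq:sup}, the proposition implies
\begin{equation}\label{eq:Vb}
\E\int_0^T\|V\|^2dt\lesssim1,\qquad\eps^{1/2}\sup_{t\le T}\|V_t\|\to0\quad\text{in probability}.
\end{equation}

\section{Tightness and identification of the limit}\label{s:limit}

\subsection{The truncated corrector}

\begin{proposition}\label{p:res}
Let $\phi\in H$ be a trigonometric polynomial. Then $(u^\eps,W^\eps)$ satisfies \eqref{eq:weak} up to a continuous error $\mathcal R^\eps$, and $\sup_{t\le T}|\mathcal R_t^\eps|\to0$ in probability.
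\end{proposition}

\begin{proof}
By \eqref{eq:u2},
\[
\partial_t\la u,\phi\ra=\la Au+b(u,u),\phi\ra-\eps^{-1/2}\la u,\cB V\ra.
\]
Define
\[
h=\cB\Pi_NGV,\qquad\psi=G^*\Pi_N\cB^*u,\qquad\Gamma=\eps^{1/2}\la u,h\ra.
\]
By \eqref{eq:Vb}, $\sup_t|\Gamma_t|\to0$ in probability. The field $h$ has finitely many Fourier modes, with $|k|\lesssim N$, and each Fourier mode of $u$ is absolutely continuous. So the product rule applies to $\Gamma$, and \eqref{eq:u2}, \eqref{eq:V} give
\begin{equation}\label{eq:exp}
d\big(\la u,\phi\ra-\Gamma\big)=\big[\la Au+b(u,u),\phi\ra+\la F_N(w),u\ra-I_1-I_2-I_3\big]dt-\la\psi,(\Sigma+\Theta_\eps)dW\ra,
\end{equation}
where
\begin{align*}
I_1&=\eps^{-1/2}\la\cB^*u,(\Id-\Pi_N)V\ra,\\
I_2&=\eps^{1/2}\big[\la AV+b(u,V),\psi\ra+\la Au+b(u,u),h\ra\big],\\
I_3&=\la b(V,V)-b(w,w),\psi\ra+\la b(V,u),h\ra-\la b(w,u),h^w\ra.
\end{align*}
Here $h^x=\cB\Pi_NGx$, so that $h=h^w+h^z$.

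For the high frequencies, \eqref{eq:N} and \eqref{eq:norm} yield
\[
|I_1|\lesssim N^{7/4}N^{-1}\|u\|_1\big(\|z\|+N^{-1}\|w\|_1\big)\le(\zeta+|w|_N)\|u\|_1.
\]
For the other terms, note that $\|\psi\|_j\lesssim N^{j-1}\|u\|_1$ for $1\le j\le\theta$. By \eqref{eq:agmon} and \eqref{eq:bern},
\begin{gather*}
\|\nabla\psi\|_{L^\infty}\lesssim N^{3/2}\|u\|_1,\qquad\|\nabla\psi\|_{L^4}\lesssim N^{3/4}\|u\|_1,\\
\|h^x\|_1\lesssim N\|x\|,\qquad\|h^x\|_{L^4}\lesssim N^{3/4}\|x\|,\qquad\|h^x\|_{L^\infty}\lesssim\min\{N^{3/2}\|x\|,N^{3/4}\|x\|_{3/4}\}.
\end{gather*}
Since $\|u\|\le R$, it follows that
\[
|I_2|\lesssim\eps^{1/2}N^{3/2}\|V\|\,\|u\|_1=N^{-1/4}\|V\|\,\|u\|_1.
\]
Expanding $V=w+z$, we also get
\begin{align*}
|I_3|&\le\|z\|^2\|\nabla\psi\|_{L^\infty}+2\|z\|\|w\|_{L^4}\|\nabla\psi\|_{L^4}\\
&\quad+\|u\|_1\big(\|z\|\|h^z\|_{L^\infty}+\|z\|\|h^w\|_{L^\infty}+\|w\|_{L^4}\|h^z\|_{L^4}\big)\\
&\lesssim(\zeta^2+\zeta\|w\|_{3/4})\|u\|_1.
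\end{align*}
Now $\int_0^T\|u\|_1^2dt\lesssim1$ almost surely. Hence Proposition~\ref{p:z}, \eqref{eq:mom} and \eqref{eq:Vb} show that $\E\int_0^T(|I_1|+|I_2|+|I_3|)\,dt\to0$.

By \eqref{eq:u2} we have $\|\partial_t\Pi_Lu\|_1\lesssim_L1+\eps^{-1/2}\|V\|$. So Lemma~\ref{l:av} allows us to replace $F_N(w)$ by $\bar F$ in \eqref{eq:exp}. Finally, the martingale in \eqref{eq:exp} differs from that in \eqref{eq:weak} by a martingale with quadratic variation $\lesssim\|(\Id-\Pi_N)G\Sigma\|_{L_2(H)}^2+\eps^2$, which tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{t:conv}}

The paths of $u^\eps$ lie in the set
\[
\mathcal K=\Big\{u\in C([0,T];H^{-1}):\ \|u_t\|^2+2\nu\int_0^t\|u\|_1^2ds\le R^2\text{ for all }t\Big\},
\]
which is closed in $C([0,T];H^{-1})$. On $\mathcal K$, convergence in $C([0,T];H^{-1})$ implies weak convergence in $L^2(0,T;H^1)$. It also implies convergence in $C_{\rm weak}([0,T];H)$ and, since $\|u\|^2\le\|u\|_{-1}\|u\|_1$, in $L^2(0,T;H)$.

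For $u\in\mathcal K$, the drift in \eqref{eq:weak} is bounded in $L^2(0,T)$, and the integrand of the martingale is uniformly bounded. By Proposition~\ref{p:res}, each Fourier coefficient of $u^\eps$ is therefore tight in $C([0,T])$. As $\|(\Id-\Pi_L)u_t^\eps\|_{-1}\le R/L$, the sequence $u^\eps$ is tight in $C([0,T];H^{-1})$, and hence in $\mathcal X$.

Take a subsequence converging in law. By Skorokhod's theorem we may assume that $(u^\eps,W^\eps)\to(u,W)$ almost surely. The increments of $W^\eps$ are independent of the past of $(u^\eps,W^\eps)$, and this property passes to the limit. So $W$ is a cylindrical Wiener process for the augmented filtration of $(u,W)$.

The Lebesgue integrals in \eqref{eq:weak} converge. For the term $\la\bar F,u^\eps\ra$, this follows from $\bar F\in H^{-1}$ and the weak convergence in $L^2(0,T;H^1)$. For the stochastic integrals we use \cite[Lemma~2.1]{DGT11}: if cylindrical Wiener processes converge uniformly in probability, and adapted Hilbert--Schmidt integrands converge in probability in $L^2(0,T)$, then the stochastic integrals converge in probability in $L^2(0,T)$. By Proposition~\ref{p:res} and continuity in time, \eqref{eq:weak} holds for trigonometric polynomials. It extends to smooth $\phi$ by density, because $\|\cB\|_{\cL(H^j)}\lesssim\|\phi\|_{C^2}$ for $|j|\le1$. Finally, \eqref{eq:en} follows by lower semicontinuity.\qed

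\section{Total dissipation below the threshold}\label{s:sharp}

\subsection{A criterion}

In this section $C$ satisfies \eqref{eq:C} and is bounded on $H$ and on $H^1$. We call a covariance $Q$ \emph{regular} if $Q^{1/2}\in L_2(H;H^3)$ and $CQ=-Q$. In that case $\mu=\mathcal N(0,Q/2)$, and $Gx=x$ for $\mu$-almost every $x$. Consequently
\begin{equation}\label{eq:Lreg}
\la\cL u,\chi\ra=\la b(\bar r,u),\chi\ra-\int\la b(x,u),b(x,\chi)\ra\,d\mu(x),
\end{equation}
and $\cL$ is additive in $Q$. Objects associated with a covariance $Q_n$ carry the index $n$.

\begin{lemma}\label{l:crit}
Let $Q_n$, for $n$ in an infinite subset of $\mathbb N$, be regular covariances with $\operatorname{Tr}Q_n\to0$, and let $\Lambda_n\to\infty$. Let $\Psi$ be a set of smooth elements of $H$ which separates the points of $H^1$. Suppose that for every $\psi\in\Psi$ there are smooth fields $\chi_n$, bounded in $H$, such that
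\begin{gather}
\int\|x\|_{L^4}^2d\mu_n+\|\chi_n\|_1+\Big(\int\|b(x,\chi_n)\|^2d\mu_n\Big)^{1/2}=o(\Lambda_n),\label{eq:c1}\\
|\la\cL_nu,\chi_n\ra-\Lambda_n\la u,\psi\ra|\le o(\Lambda_n)\|u\|_1\quad\text{uniformly in }u\in H^1.\label{eq:c2}
\end{gather}
Then there are $n_j\ge2^j$ such that the noise $\Sigma W=\sum_jQ_{n_j}^{1/2}W^j$, with independent cylindrical Wiener processes $W^j$, forms a totally dissipative pair with $C$.
\end{lemma}

\begin{proof}
Step 1: the limit equation. Fix a regular covariance $Q^0$ and $R>0$. We claim that
\begin{equation}\label{eq:diss}
\E\int_0^T\|u\|^2dt\to0\qquad\text{as }n\to\infty,
\end{equation}
uniformly over weak solutions of \eqref{eq:lim} with covariance $Q^0+Q_n$ and paths in $\mathcal K$.

Let $\psi\in\Psi$, $X=\la u,\chi_n\ra$ and $Y=\la u,\psi\ra$. Both processes are uniformly bounded. The terms $Au$, $b(u,u)$ and $\cL^0u$, tested with $\chi_n$, are $\lesssim(1+\|u\|_1^2)\|\chi_n\|_1$. Thus \eqref{eq:c1} and \eqref{eq:c2} give
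\[
dX=\big[\Lambda_nY+o(\Lambda_n)(1+\|u\|_1^2)\big]dt+dM^X,\qquad d\la M^X\ra\le o(\Lambda_n^2)\,dt.
\]
By \eqref{eq:b} and the boundedness of $\mathbb P$ on $L^4$, we have $|\la\cL_nu,\psi\ra|\lesssim\|u\|_1\int\|x\|_{L^4}^2d\mu_n$. Hence
\[
dY=o(\Lambda_n)(1+\|u\|_1)\,dt+dM^Y,\qquad d\la M^Y\ra\lesssim dt.
\]
It\^o's formula for $XY$ now shows that $\Lambda_n\E\int_0^TY^2dt=o(\Lambda_n)$.

The embedding $H^1\subset H$ is compact and $\Psi$ separates points. So for every $\eta>0$ there are finitely many $\psi_i\in\Psi$ and a constant $c_\eta$ such that
\[
\|u\|^2\le\eta\|u\|_1^2+c_\eta\sum_i\la u,\psi_i\ra^2,\qquad u\in H^1.
\]
This proves \eqref{eq:diss}.

Step 2: induction. Suppose that $n_i$ and $\eps_i$ have been chosen for $i<j$. Apply Step~1 with $Q^0=\sum_{i<j}Q_{n_i}$ and $R=j$. We find $n_j\ge2^j$ such that the expectation in \eqref{eq:diss} is at most $1/j$, and such that $\operatorname{Tr}Q_{n_j}\le2^{-j}\eps_i^2$ for all $i<j$. Let $\Sigma_jW=\sum_{i\le j}Q_{n_i}^{1/2}W^i$.

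There is $\eps_j<1/j$ with the following property. Whenever $\|\Theta\|_{L_2(H)}\le\eps_j$, every Leray--Hopf solution with parameter $\eps_j$, noise $\Sigma_j+\Theta$ and $\|u_0\|,\|V_0\|\le j$ satisfies
\begin{equation}\label{eq:2j}
\E\int_0^T\|u\|^2dt\le2/j.
\end{equation}
Otherwise there would be a sequence of counterexamples with $\eps\to0$. By Lemma~\ref{l:exist} and the last part of Theorem~\ref{t:conv}, it would have a limit point in law on $\mathcal X$ contradicting the choice of $n_j$.

By construction $\|\Sigma-\Sigma_j\|_{L_2(H)}\le\eps_j$, so \eqref{eq:2j} applies to the full noise $\Sigma$. Finally, the energy inequality gives $t\|u_t\|^2\le\int_0^T\|u\|^2ds$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}, part 1}

The noise will be concentrated at a point. A small perturbation of the friction will turn part of its self-interaction into a flow which fills the torus.

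\medskip
\emph{Step 1: building blocks.} Take an even divergence free field $a\in C_c^\infty(B_{1/2};\R^3)$ with $\int a_1a_2=1$. To get one, start from $e_3\times\nabla\varphi$ with $\varphi\ne0$ odd. The matrix $\int a\otimes a$ is then nonzero and singular, so a rotation and a normalization suffice. Let $\eta\in C_c^\infty(B_1)$ be even and equal to $1$ on $B_{1/2}$, and let
\[
f=\Delta^2(\partial_2,-\partial_1,0)(\eta x_2^6/720).
\]
This field is odd and divergence free, and $f=x_2e_1$ on $B_{1/2}$. On the torus, define
\[
a_n=n^{3/2}a(n\cdot),\qquad f_n=n^{3/2}f(n\cdot),\qquad p_n=b(a_n,a_n).
\]
Then $\|f_n\|_j\lesssim n^j$ for $|j|\le4$, and $\|p_n\|_4\lesssim n^{13/2}$. Since $f_m$ is linear on the support of $a_n$ for $m\le n$,
\begin{equation}\label{eq:pf}
\la p_n,f_m\ra=m^{5/2}\quad(m\le n),\qquad|\la p_n,f_m\ra|\lesssim n^{13/2}m^{-4}\quad(m>n).
\end{equation}

Let $\xi_1,\dots,\xi_6$ be the vectors $e_i$ and $e_i+e_j$, $i<j$. The matrices $\xi_i\otimes\xi_i$ span the symmetric matrices. Choose closed geodesics $\ell_i$ of direction $\xi_i$ in general position, so that the twelve curves $\pm\ell_i$ are disjoint. Take smooth odd functions $\Xi_i$ with $\xi_i\cdot\nabla\Xi_i=0$, supported in disjoint tubes around $\pm\ell_i$. Normalize them so that $\Phi_i=\Delta\Xi_i$ has mean square $1$. The Mikado flow
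\[
g_n(x)=\sum_i\Phi_i(nx)\,\xi_i
\]
is odd, belongs to $H$, and satisfies $\|g_n\|_j\lesssim n^j$ for all $j$. Moreover $|\la p_n,g_m\ra|\lesssim m$, and also $|\la p_n,g_m\ra|\lesssim n^{13/2}m^{-4}$.

\medskip
\emph{Step 2: damping and noise.} From now on $m,n\in\{2^{2^j}:j\ge1\}$. For a small $\kappa>0$, put
\[
Kx=\sum_m\frac{\kappa}{\log m}\big(\la x,f_m\ra g_m+\la x,g_m\ra f_m\big),\qquad C=-(\Id+K)^{-1}.
\]
Since $\sum_m1/\log m<\infty$, we have $\|K\|_{\cL(H^j)}\lesssim\kappa$ for $|j|\le4$. Thus $C$ is symmetric, is as close to $-\Id$ as required, and satisfies \eqref{eq:C}. Also $G=\Id+K$. Let
\[
Q_nx=\alpha_n^2\la x,a_n\ra a_n,\qquad\alpha_n=n^{-3/4}\log n,\qquad\Lambda_n=\tfrac\kappa2\,n\log n.
\]
By parity, $KQ_n=Q_nK=0$. So $Q_n$ is regular and commutes with $C$.

If $m\ne n$, then $m\le n^{1/2}$ or $m\ge n^2$. The bounds of Step~1 therefore give $Kp_n=\kappa n^{5/2}g_n/\log n+O(n^{5/4})$ in $H$. Hence
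\begin{equation}\label{eq:rn}
\bar r_n=\tfrac12\alpha_n^2(p_n+Kp_n)=\Lambda_ng_n+\tfrac12\alpha_n^2p_n+O(1)\quad\text{in }H.
\end{equation}

\medskip
\emph{Step 3: test functions.} Let $\Psi$ consist of the fields $\psi=\mathbb P[(\xi_i\cdot\nabla\varphi)\xi_i]$ with $\varphi\in C_c^\infty(\T^3\setminus\{0\})$ and $1\le i\le6$. If $u\in H^1$ is orthogonal to $\Psi$, then its symmetric gradient vanishes, so $u=0$.

Given such a $\psi$, let $\Omega=\xi_i\otimes\nabla\Xi_i-\nabla\Xi_i\otimes\xi_i$ and
\[
\chi_n=n^{-1}\dv\big(\varphi\,\Omega(n\cdot)\big)=\varphi\,\Phi_i(n\cdot)\xi_i+n^{-1}\Omega(n\cdot)\nabla\varphi.
\]
As $\Omega$ is antisymmetric, $\chi_n\in H$. We have $\|\chi_n\|_{L^\infty}\lesssim1$ and $\|\chi_n\|_1\lesssim n$. For large $n$ the supports of $a_n$ and $\chi_n$ are disjoint, so $b(a_n,\chi_n)=0$. Since $\alpha_n^2\|a_n\|_{L^4}^2\lesssim\log^2n$, condition \eqref{eq:c1} holds.

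The kernel of $\mathbb P\dv$ is smooth off the diagonal and $\|a_n\|\lesssim1$. Thus $p_n$ is uniformly bounded on the support of $\varphi$. By \eqref{eq:Lreg} and \eqref{eq:rn},
\[
\la\cL_nu,\chi_n\ra=\Lambda_n\int u\cdot(g_n\cdot\nabla\chi_n)\,dx+O(\|u\|_1).
\]
The tubes are disjoint and $\xi_i\cdot\nabla\Omega=0$. Therefore, uniformly in space,
\[
g_n\cdot\nabla\chi_n=\Phi_i^2(n\cdot)(\xi_i\cdot\nabla\varphi)\xi_i+O(1/n).
\]
As $\Phi_i^2(n\cdot)-1=O(1/n)$ in $H^{-1}(\T^3)$, the last integral equals $\la u,\psi\ra+O(\|u\|_1/n)$. This proves \eqref{eq:c2}.

Lemma~\ref{l:crit} now applies. The resulting noise satisfies, for $0\le\sigma<3/4$,
\[
\|\Sigma\|_{L_2(H;H^\sigma)}^2\lesssim\sum_jn_j^{2\sigma-3/2}\log^2n_j<\infty.
\]
This completes the proof of part~1.\qed

\begin{remark}
Keep this noise but take $C=-\Id$. Then $\bar r=\frac12\sum_j\alpha_{n_j}^2p_{n_j}$, and \eqref{eq:pf} gives $\la\bar r,f_n\ra\ge\frac12n\log^2n-O(1)$ for $n=n_j$. Since $\|f_n\|_1\lesssim n$, we conclude that $\bar r\notin H^{-1}$.
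\end{remark}

\subsection{Proof of Theorem~\ref{t:sharp}, part 2}

Now $C=-\Id$, so the jets have to be produced by the noise and the pressure alone. We first construct a single tube on $\T\times\R^2$, with coordinates $x=(x_1,x')$.

\begin{lemma}\label{l:tube}
There exist a finite measure $\pi$ on a parameter space, a measurable family of divergence free fields $a_\omega$ of zero mean, bounded in every $C^k$, a smooth divergence free field $\chi$, and smooth functions $p$, $U=U(x')$ and $U^+=U^+(x')\ge0$, all supported in $\{|x'|\le2\}$, such that
\begin{enumerate}
\item $\int a_\omega\cdot\nabla a_\omega\,d\pi(\omega)=-Ue_1+\nabla p$;
\item $\chi\cdot e_1=0$, and $a_\omega\cdot\nabla\chi=0$ for $\pi$-almost every $\omega$;
\item $U\partial_1\chi=0$, $U\chi=U^+e_3$, and $\int U^+dx'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Step 1: the field $\chi$. Let $y_\pm=(1,\pm1,0)$ and $\xi_\pm=y_\pm/\sqrt2$, and let $\ell_\pm$ be the segment from $0$ to $y_\pm$. Take a smooth function $h_0$, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Choose a smooth function $h(x_1,x_2)$, supported in $\{|x_2|\le1/2\}$, such that $h=1$ for $|x_2|\le1/10$ and $h=h_0(x\cdot\xi_\pm)$ near $\ell_\pm$. These prescriptions agree where they overlap.

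For each $x_1$, they leave $h$ free on an open interval of values of $x_2$. Using a partition of unity in $x_1$, we can therefore arrange that $\int h\,dx_2=0$ for every $x_1$. Then $h=\partial_2\mathcal H$ with $\mathcal H$ supported in $\{|x_2|\le1/2\}$. Let $\eta\in C_c^\infty(-1/2,1/2)$ be equal to $1$ near $0$, and define
\[
\chi=\big(0,\,-\eta'(x_3)\mathcal H,\,\eta(x_3)h\big).
\]
This field is divergence free, and for some small $r_0>0$,
\begin{equation}\label{eq:chi}
\chi=\begin{cases}e_3&\text{for }|x'|<4r_0,\\h_0(x\cdot\xi_\pm)e_3&\text{within distance }4r_0\text{ of }\ell_\pm,\\0&\text{for }|x'|>3/4.\end{cases}
\end{equation}

Step 2: rotating balls. Let $f\ne0$ be a smooth radial function supported in $B_{r_0}$, and let $\beta(x)=\int_{|x|}^\infty sf(s)^2ds$. Then $\beta\ge0$ is smooth, is supported in $B_{r_0}$, and $\nabla\beta=-f^2x$. For $\omega=(y,\xi)$ with $|\xi|=1$, set
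\[
a_\omega(x)=f(x-y)\,\xi\times(x-y).
\]
This field is divergence free, has zero mean and is orthogonal to $\xi$. For $y=0$,
\[
a_\omega\cdot\nabla a_\omega=f^2\big((\xi\cdot x)\xi-x\big)=-\dv(\beta\,\xi\otimes\xi)+\nabla\beta.
\]
Consequently, for any finite measure $\pi$,
\begin{equation}\label{eq:stress}
\int a_\omega\cdot\nabla a_\omega\,d\pi=-\beta*\dv\mathbf M+\text{a gradient},\qquad\mathbf M=\int\xi\otimes\xi\,\delta_y\,d\pi(y,\xi).
\end{equation}
By the spectral theorem, every integrable field $\mathbf M$ of nonnegative symmetric matrices has this form, with $\xi$ an eigenvector of $\mathbf M(y)$ for a positive eigenvalue.

Step 3: the stress. Let $\mathbf M_0=\sum_\pm(\beta*ds|_{\ell_\pm})\,\xi_\pm\otimes\xi_\pm$, where $ds$ is arc length. Then
\[
\dv\mathbf M_0=\sqrt2\,\beta e_1-\sum_\pm\beta(\cdot-y_\pm)\xi_\pm.
\]
The first term is supported in $D_+=\{|x'|<2r_0\}$ and the second in $D_-=\{0.9<|x'|<1.1\}$. Choose smooth functions $U_\pm(x')$, compactly supported in $D_\pm$, with $U_+\ge0$ and $\int_{D_\pm}U_\pm\,dx=\pm\sqrt2\int\beta\,dx$.

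On each of the connected domains $D_\pm$, the field $U_\pm e_1-\dv\mathbf M_0$ is orthogonal to the constants and to $(0,-x_3,x_2)$. These span the rigid motions which are periodic in $x_1$. By Korn's inequality and the Lax--Milgram lemma, there are symmetric $\mathbf M_\pm\in L^2$, vanishing outside $D_\pm$, such that
\[
\dv(\mathbf M_0+\mathbf M_++\mathbf M_-)=(U_++U_-)e_1
\]
in the sense of distributions on $\T\times\R^2$. Adding $|\mathbf M_\pm|\Id$ to $\mathbf M_\pm$ makes it nonnegative and changes the divergence only by a gradient.

Let $\pi$ be the sum of three measures representing the three nonnegative stresses, where for $\mathbf M_0$ we use only the directions $\xi_\pm$. By \eqref{eq:stress}, property~1 holds with $U=\beta*(U_++U_-)$.

The fields $a_\omega$ coming from $\mathbf M_\pm$ are supported where $\chi$ is locally constant. Those coming from $\mathbf M_0$ are orthogonal to $\xi_\pm$ and are supported where $\chi$ depends only on $x\cdot\xi_\pm$. This gives property~2. Finally, \eqref{eq:chi} gives property~3 with $U^+=\beta*U_+$, after multiplying $\pi$, $p$, $U$ and $U^+$ by a positive constant.
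\end{proof}

Let $n$ be a large integer and $m=\lceil\log n\rceil$. Let $x_l'$, $1\le l\le m^2$, be the points of a square grid of spacing $2\pi/m$ in $\T^2$. Define on $\T^3$
\[
a_\omega^n(x)=n^{1/2}\sum_la_\omega\big(nx_1,n(x'-x'_l)\big).
\]
These fields live on $m^2$ disjoint tubes of radius $2/n$, whose total volume is of order $m^2/n^2$.

Repeat the construction for each of the six permutations of the coordinates. Shift the grids by $1/m$ times fixed generic vectors, so that the six families of tubes are disjoint for large $n$. Let $Q_n$ be the sum of the six covariances $\int a_\omega^n\otimes a_\omega^n\,d\pi$. It is regular, and for $0\le\sigma\le1$,
\begin{equation}\label{eq:Qn}
\|Q_n^{1/2}\|_{L_2(H;H^\sigma)}^2\lesssim m^2n^{2\sigma-1},\qquad\int\|x\|_{L^4}^2d\mu_n\lesssim m.
\end{equation}
By property~1 of Lemma~\ref{l:tube}, the first family contributes
\[
\tfrac12\sum_ln^2U\big(n(x'-x_l')\big)e_1
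\]
to $\bar r_n$. In particular, the contribution of each family is supported in its own tubes.

Let $\Lambda_n=m^2/(8\pi^2)$, and let $\Psi$ consist of the fields $\mathbb P[\partial_i\varphi\,e_j]$ with $i\ne j$ and $\varphi$ smooth. If $u\in H^1$ is orthogonal to $\Psi$, then each $u_j$ depends only on $x_j$, and $\dv u=0$ forces $u=0$. By symmetry it suffices to treat $\psi=\mathbb P[\partial_1\varphi\,e_3]$. We take
\[
\chi_n(x)=\sum_l\varphi(x_1,x_l')\,\chi\big(nx_1,n(x'-x_l')\big).
\]
Since $\chi\cdot e_1=0$, this field belongs to $H$. It does not meet the other five families of tubes. We have $\|\chi_n\|\lesssim m/n$ and $\|\chi_n\|_1\lesssim m$. By property~2, the derivative in $a_\omega^n\cdot\nabla\chi_n$ falls only on $\varphi$, so
\[
\|b(a_\omega^n,\chi_n)\|\lesssim m\,n^{-1/2}.
\]
Together with \eqref{eq:Qn}, this proves \eqref{eq:c1}.

As $\|a_\omega^n\|_{L^\infty}\lesssim n^{1/2}$, the second term in \eqref{eq:Lreg} is $O(m\|u\|_1)$. By property~3, the first term equals
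\begin{equation}\label{eq:jets}
\frac12\sum_l\int\partial_1\varphi(x_1,x_l')\,n^2U^+\big(n(x'-x_l')\big)\,u_3(x)\,dx.
\end{equation}
Let $P_l$ be the square of side $2\pi/m$ centered at $x_l'$. For $g\in H^1(P_l)$, the average of $g$ against $n^2U^+(n(\cdot-x_l'))$ differs from its mean over $P_l$ by $O(\sqrt{\log n}\,\|\nabla g\|_{L^2(P_l)})$. To see this, apply Poincar\'e's inequality on the $O(\log n)$ intermediate dyadic squares and then Cauchy--Schwarz.

We use this for $g=u_3(x_1,\cdot)$, integrate in $x_1$ and sum over $l$. Replacing $\partial_1\varphi(x_1,x_l')$ by $\partial_1\varphi(x)$ on $P_l$ costs a further $O(m\|u\|)$. Thus \eqref{eq:jets} equals
\[
\Lambda_n\la u,\psi\ra+O\big(m\sqrt{\log n}\,\|u\|_1\big).
\]
Since $m\sqrt{\log n}\le m^{3/2}=o(\Lambda_n)$, condition \eqref{eq:c2} holds.

Lemma~\ref{l:crit} now yields a totally dissipative pair $(-\Id,\Sigma)$. By \eqref{eq:Qn} and $n_j\ge2^j$, we have $\Sigma\in L_2(H;H^\sigma)$ for all $\sigma<1/2$. The proof of Theorem~\ref{t:sharp} is complete.\qed

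\end{document}
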